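\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amssymb,amsthm,amsmath,enumerate}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}

\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Oe}{\mathcal{O}_{\mathcal{E}}}
\newcommand{\Od}{\mathcal{O}_{\mathcal{E}}^{\dagger}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathbb{M}}
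\newcommand{\bs}{[\![}
\newcommand{\js}{]\!]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Descent of $(\varphi,\Gamma)$-modules over uncompleted\\ noncommutative Robba rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Z\'abr\'adi showed that $(\varphi,\Gamma)$-modules over certain completions of his noncommutative overconvergent and Robba rings are equivalent to classical ones, and asked what happens before completion. We prove that the equivalence holds for \'etale modules over the uncompleted rings if and only if the acting subgroup of the torus contains a contracting element. In particular it holds for the full dominant monoid $T_+$, and fails for $\varphi$ and $\Gamma$ alone in semisimple rank at least two. We also classify the $T_+$-modules of arbitrary slopes over the noncommutative Robba ring: they are equivalent to locally finite modules over a skew enveloping algebra.
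\end{abstract}

\section{Introduction}

Three coefficient rings take part in Colmez's construction \cite{Co2} of the $p$-adic Langlands correspondence for $\GL_2(\Qp)$. Fontaine's ring $\Oe$ provides the link with Galois representations \cite{F}. Its overconvergent subring $\Od$, to which \'etale $(\varphi,\Gamma)$-modules descend by \cite{CC}, detects the locally analytic vectors. The Robba ring $\cR$ allows modules of nonzero slope, and hence triangulations. For other reductive groups one would like to have analogues of all three rings and to know their module categories.

Let $G$ be a split reductive group over $\Qp$ with Borel subgroup $TN$. Let $N_0\subset N$ be a compact open subgroup, $T_+$ the monoid of those $t\in T$ with $tN_0t^{-1}\subseteq N_0$, and $\ell\colon N_0\to\Zp$ a Whittaker type functional with kernel $N_1$. The analogue of $\Oe$ is the microlocalised Iwasawa algebra $\Lambda_\ell(N_0)$ of \cite{SVe,SVi}. Schneider, Vign\'eras and Z\'abr\'adi \cite[Thm.\ 8.20]{SVZ} proved that it has the same \'etale modules as $\Oe$. The main theorem of \cite{Z} (Propositions 3.1 and 3.7 there) extends this to completed skew group rings $R\bs N_1,\ell\js$, where $R$ may be $\Od$ or $\cR$. These rings are inverse limits, and their elements need not converge anywhere. When $N_0$ is uniform and $\ell=\ell_\alpha$ is the projection to a simple root group, Z\'abr\'adi also constructed rings of convergent series $\cR^{int}(N_1,\ell)\subset\cR(N_1,\ell)$, which he proposed as the correct analogues of $\Od\subset\cR$. He left open whether their \'etale $T_+$-modules agree with those of the completions \cite[Introduction and \S4.5]{Z}.

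The later results that we know of concern other rings. The equivalence in \cite[\S4.2]{Z2} inverts the variables of all simple roots, but is again over an inverse limit, and has torsion coefficients. The overconvergence theorem of Pal and Z\'abr\'adi \cite{PZ} and Kedlaya's theory of multivariate Robba rings \cite{Ke} are over commutative rings.

In this paper we determine exactly when the completion can be omitted. In section \ref{rings} we give a direct construction of the convergent rings. It allows any $\ell$ if $N_0$ is uniform, and any totally decomposed $N_0$ if $\ell=\ell_\alpha$. Let $\alpha$ be the simple root whose variable is inverted. Let $S\leq T$ be a subgroup that normalises $\Ker(\ell)$ and contains the element defining $\varphi$, and put $S_+=S\cap T_+$. Theorem \ref{main} says that \'etale $S_+$-modules over $\cR^{int}(N_1,\ell)$ (resp.\ $\cR(N_1,\ell)$) are equivalent, by base change, to those over $\Od$ (resp.\ $\cR$) \emph{if and only if} some $t\in S$ satisfies
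\[
|\alpha(t)|=1\quad\text{and}\quad|\beta(t)|<1\text{ for all positive roots }\beta\neq\alpha .
\]
Over the integral ring this covers all finitely generated modules, free or not. The condition holds for $S=T$ and $\ell=\ell_\alpha$, so Z\'abr\'adi's question has a positive answer (Corollary \ref{question}). In semisimple rank at least two it fails for $\varphi$-modules, for $(\varphi,\Gamma)$-modules, and for generic $\ell$. Whenever it fails we exhibit an \'etale module of rank two that does not descend.

Over the Robba ring `\'etale' means that the whole action of $S_+$ has an integral model. Without this requirement there are more $T_+$-modules than over the completion, and we classify them in Theorem \ref{class}. They are equivalent to the locally finite $T_+$-modules over a skew enveloping algebra $\cR\otimes U(\mathrm{Lie}\,N_1)$, in which no convergence condition on $N_1$ is left. It follows that such a module is \'etale, or trianguline, exactly when its reduction to $\cR$ is. The analytic input is Theorem \ref{formal}: a $\varphi$-equivariant morphism that is given by formal power series in the variables of $N_1$ always converges. This holds for every $S$, and also tells which \'etale modules descend when the condition above fails (Corollary \ref{criterion}).

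Several of our tools are adapted from earlier work. The series that solves the descent equation, and the way in which equivariance for the whole monoid is deduced, come from \cite{SVZ,Z}. There the series is formed with $\varphi$, and then it can diverge in the uncompleted ring. We form it with an element $t$ as above; such elements occur in \cite[Lemma 4.7]{Z} in the construction of the rings. The classification is a resonant form of Dwork's trick (cf.\ \cite[Lemma 6.3]{dJ}), in the spirit of the Poincar\'e--Dulac normal form. The first step of Theorem \ref{formal} is regularisation by Frobenius as in \cite[Thm.\ I.3.3]{Be}. The counterexample starts from an extension of rank one modules over $\cR$ of the kind studied in \cite{Co1}.

\section{Skew Laurent series rings}\label{rings}

\subsection{Groups and functionals}

Let $K/\Qp$ be a finite extension with ring of integers $o$ and uniformiser $\varpi$, and let $|p|=p^{-1}$. The rings $\Oe$, $\cE=\Oe[1/p]$, $\Od$, $\cE^\dagger=\Od[1/p]$ and $\cR$ are the usual ones over $K$, in the variable $X$. The Gauss norm of radius $\rho$ is written $|\cdot|_\rho$. Recall that $\Od$ is a discrete valuation ring with uniformiser $\varpi$.

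Let $G$ be the group of $\Qp$-points of a split connected reductive group with connected centre, and $TN$ a Borel subgroup. Write $\Phi^+\supseteq\Delta$ for the positive and the simple roots, $N_\beta$ for the root groups, and $m_\beta$ for the height of $\beta$. Fix a cocharacter $\xi$ with $\beta\circ\xi=\id$ for all $\beta\in\Delta$, and put $s=\xi(p)$ and $\Gamma=\xi(\Zp^\times)$. Thus $\beta(s)=p^{m_\beta}$. Let $N_0\subset N$ be a compact open subgroup that is totally decomposed, ie.\ the product of the $N_0\cap N_\beta$ in any order. Then $T_+=\{t\in T: |\beta(t)|\leq1\text{ for all }\beta\in\Phi^+\}$.

Let $\ell\colon N\to\prod_{\beta\in\Delta}N_\beta\to\Qp$ be given by a linear form, with $\ell(N_0)=\Zp$. Choose $\alpha\in\Delta$ and $n_\alpha\in N_0\cap N_\alpha$ with $\ell(n_\alpha)=1$, and put
\[
N_1=N_0\cap\Ker(\ell),\qquad \Psi=\Phi^+\setminus\{\alpha\},\qquad
T^\ell=\{t\in T:\beta(t)=\alpha(t)\text{ whenever }\ell(N_\beta)\neq0\}.
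\]
We write $\ell=\ell_\alpha$ if $\ell$ kills $N_\beta$ for all $\beta\in\Psi$; then $T^\ell=T$. \emph{Throughout we assume that $\ell=\ell_\alpha$ or that $N_0$ is uniform.} (Both are assumed in \cite[\S4]{Z}.) We fix a subgroup $S$ with $s\in S\leq T^\ell$, and put $S_+=S\cap T_+$.

Fix an ordering of $\Psi$. There are elements $n_\beta\in N_1$ ($\beta\in\Psi$) such that $z\mapsto\prod n_\beta^{z_\beta}$ is a homeomorphism $\Zp^\Psi\to N_1$, the $\log n_\beta$ ($\beta\in\Phi^+$) form a basis of $\mathrm{Lie}\,N$, and
\begin{equation}\label{eigen}
tn_\beta t^{-1}=n_\beta^{\beta(t)}\qquad(t\in S_+,\ \beta\in\Phi^+).
\end{equation}
Indeed, let $u_\beta$ be a topological generator of $N_0\cap N_\beta$. If $\ell=\ell_\alpha$, take $n_\beta=u_\beta$. If $N_0$ is uniform, take $\log n_\beta=\log u_\beta-\ell(u_\beta)\log n_\alpha$. These form a basis of the kernel of $\ell$ on the Lie lattice of $N_0$, and \cite[4.9, 4.17, 4.31]{DDMS} apply.

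Put $X=n_\alpha-1$ and $b_\beta=n_\beta-1$. For $\bk\in\mathbb{N}^\Psi$ put $\bb^\bk=\prod b_\beta^{k_\beta}$ and $\mu_\bk=\prod\beta^{k_\beta}$, and call $|\bk|=\sum m_\beta k_\beta$ the \emph{weight} of $\bk$, or of a monomial $X^n\bb^\bk$. By Mahler's theorem the Iwasawa algebra $\Lambda(N_1)$ consists of all series $\sum c_\bk\bb^\bk$ with $c_\bk\in o$. Let $\tau$ be its automorphism $g\mapsto n_\alpha^{-1}gn_\alpha$.

\begin{lem}\label{weights}
The expansion of $\bb^\bj\bb^\bk$ has only terms of weight $\geq|\bj|+|\bk|$. The expansion of $(\tau-1)\bb^\bk$ has only terms of weight $>|\bk|$.
\end{lem}
\begin{proof}
Use the coordinates $n_\alpha^{z_\alpha}\prod_\Psi n_\beta^{z_\beta}$ on $N_0$, and give $z_\beta$ degree $m_\beta$. The $\beta$-coordinate of a product is analytic near the origin. Since conjugation by $s$ is an endomorphism, \eqref{eigen} shows first that its Taylor series is a homogeneous polynomial of degree $m_\beta$, and then that it equals this polynomial everywhere.

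The coefficient of $\bb^\bk$ in a measure on $N_1$ is the integral of $\prod\binom{z_\beta}{k_\beta}$. So a measure has only terms of weight $\geq a$ if and only if it kills the polynomials of degree $<a$. For a polynomial $f$, the function $f(gg')$ is a sum of products $f_1(g)f_2(g')$ with $\deg f_1+\deg f_2\leq\deg f$. This gives the first claim. The polynomial $f(n_\alpha^{-z}gn_\alpha^z)-f(g)$ in $(z,g)$ has degree $\leq\deg f$ and is divisible by $z$. Hence $\deg(f\circ\tau-f)<\deg f$, which gives the second.
\end{proof}

\subsection{The rings}

For $0<\sigma<1$ let $\mathcal{D}_\sigma$ be the space of series $\sum c_\bk\bb^\bk$ over $K$ with $|c_\bk|\sigma^{|\bk|}\to0$. By Lemma \ref{weights} it is a Banach algebra containing $\Lambda(N_1)$, with submultiplicative norm $\max|c_\bk|\sigma^{|\bk|}$, and $\tau-1$ has norm $\leq\sigma$ on it. For $0<\rho<1$ let $\cB_{\rho,\sigma}$ be the Banach space of series
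\[
x=\sum_{n\in\mathbb{Z},\,\bk\in\mathbb{N}^\Psi}c_{n,\bk}X^n\bb^\bk\quad\text{with}\quad|c_{n,\bk}|\rho^n\sigma^{|\bk|}\to0,\qquad
\|x\|_{\rho,\sigma}=\max|c_{n,\bk}|\rho^n\sigma^{|\bk|}.
\]

\begin{lem}\label{mult}
If $\sigma<\rho$, then $\cB_{\rho,\sigma}$ is a Banach algebra with submultiplicative norm, containing $\Lambda(N_0)$ as a subring, under the product
\begin{equation}\label{product}
(X^ig)(X^ng')=\sum_{l\geq0}\binom nl X^{i+n-l}(1+X)^l\,(\tau-1)^l(g)\,g'\qquad(g,g'\in\mathcal{D}_\sigma).
\end{equation}
\end{lem}
\begin{proof}
Write the elements as $y=\sum X^ng_n$ with $g_n\in\mathcal{D}_\sigma$. Let $X$ act by shifting, and let $\tau$ and right multiplication by $\mathcal{D}_\sigma$ act on the $g_n$. Consider the operator
\[
\vartheta=(1+X)\tau-1=X\bigl(1+(1+X^{-1})(\tau-1)\bigr).
\]
As $\|(1+X^{-1})(\tau-1)\|\leq\sigma/\rho<1$, it is invertible and $\|\vartheta^n\|\leq\rho^n$ for all $n\in\mathbb{Z}$. Define $xy=R_y(x)=\sum\vartheta^n(x)g_n$. This product is submultiplicative, has unit $1$, and satisfies \eqref{product}. For $g\in\mathcal{D}_\sigma$ we have $R_{yg}=R_gR_y$. The identity $(1+\vartheta)R_g=R_{\tau(g)}(1+\vartheta)$ gives $R_{\vartheta y}=\vartheta R_y$, hence $R_{\vartheta^ny}=\vartheta^nR_y$ for all $n\in\mathbb{Z}$. Therefore $R_{yz}=R_zR_y$, which is associativity. On $\Lambda(N_0)$ the operator $\vartheta$ is right multiplication by $X$, so we recover the usual product there.
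\end{proof}

\begin{df}
For $0<\rho_0<1$ and $r>1$ let $\cB^{\rho_0,r}$ be the Fr\'echet algebra $\bigcap_{\rho_0\leq\rho<1}\cB_{\rho,\rho^r}$. We put
\[
\cB=\cR(N_1,\ell)=\bigcup_{\rho_0,r}\cB^{\rho_0,r},\qquad
\cA=\cR^{int}(N_1,\ell)=\{x\in\cB:\text{all }c_{n,\bk}\in o\}.
\]
Let $J_m\subset\cB$ consist of the series with only terms of weight $\geq m$. Put $I_m=\cA\cap J_m$ and $I=I_1$.
\end{df}

The structure constants in \eqref{product} are integral and independent of $(\rho,\sigma)$. Hence $\cA$ and $\cB$ are rings. By Lemma \ref{weights} the $J_m$ are two-sided ideals with $J_mJ_{m'}\subseteq J_{m+m'}$. The series in $X$ alone form subrings $\cR\subset\cB$ and $\Od\subset\cA$. They map isomorphically onto $\cB/J_1$ and $\cA/I$, and we denote the reduction maps by $\ell$. We shall also use the ring of formal series
\[
\hB=\varprojlim\cB/J_m=\prod_\bk\cR\,\bb^\bk\supset\cB,\qquad \hJ_m=\Ker(\hB\to\cB/J_m).
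\]
This completion is not the ring $\cR\bs N_1,\ell\js$ of \cite{Z}. Comparing terms, we get
\begin{align}
\|x\|_{\rho,\sigma'}&\leq(\sigma'/\sigma)\|x\|_{\rho,\sigma}&&(x\in J_1,\ \sigma'\leq\sigma),\label{shrink}\\
\|x\|_{\rho^\theta,\sigma^\theta}&\leq\|x\|_{\rho,\sigma}^\theta&&(x\in\cA,\ 0<\theta\leq1).\label{convex}
\end{align}

\begin{lem}\label{local}
The ring $\cA$ is local, with maximal ideal $\varpi\cA+I$.
\end{lem}
\begin{proof}
Let $x\in I\cap\cB^{\rho_0,r}$. By \eqref{shrink} we may increase $r$ until $\|x\|_{\rho_0,\rho_0^r}<1$. By \eqref{convex} the series $\sum x^n$ then converges in $\cB^{\rho_0,r}$, and its sum has integral coefficients. So $I$ lies in the Jacobson radical, and $\cA/I=\Od$ is local.
\end{proof}

\begin{rem}\label{univ}
Let $\pi$ be a continuous linear map from $\cB_{\rho,\sigma}$ (with $\sigma<\rho$) or $\cB^{\rho_0,r}$ to a Banach algebra. Suppose that $\pi$ is a ring homomorphism on $\Lambda(N_0)$, that $\pi(X)$ is a unit, and that $\pi(X^n\bb^\bk)=\pi(X)^n\pi(\bb^\bk)$. Then $\pi$ is a ring homomorphism. Indeed, the elements $y$ with $\pi(xy)=\pi(x)\pi(y)$ for all $x$ form a closed subalgebra. Testing on monomials $x$ shows that it contains $\Lambda(N_1)$ and $X$, and then it contains $X^{-1}$.
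\end{rem}

\subsection{The action of the torus}

For $t\in S_+$ let $\varphi_t$ be the substitution $X\mapsto(1+X)^{\alpha(t)}-1$, $b_\beta\mapsto(1+b_\beta)^{\beta(t)}-1$ in ordered series. Put $\varphi=\varphi_s$ and $\kappa(\sigma)=\max(\sigma/p,\sigma^p)$.

\begin{lem}\label{action}
Let $t\in S_+$ and $q=|\alpha(t)|^{-1}$. Suppose that $\rho>|\zeta-1|$ for all $q$-th roots of unity $\zeta$. Then $\varphi_t\colon\cB_{\rho^q,\sigma}\to\cB_{\rho,\sigma}$ has norm $\leq1$. If moreover
\begin{equation}\label{strong}
|\beta(t)|\leq p^{-m_\beta}\quad\text{for all }\beta\in\Psi,
\end{equation}
then $\varphi_t\colon\cB_{\rho^q,\kappa(\sigma)}\to\cB_{\rho,\sigma}$ has norm $\leq1$.
\end{lem}
\begin{proof}
Up to a unit of $o\bs X\js$ we have $\varphi_t(X)=\prod_\zeta(X+1-\zeta)$. So $|\varphi_t(X)^n|_\rho=\rho^{qn}$ for all $n\in\mathbb{Z}$. The series $\varphi_t(b_\beta)=\sum_{i\geq1}\binom{\beta(t)}{i}b_\beta^i$ has norm $\leq\sigma^{m_\beta}$. Under \eqref{strong} its terms with $i<p$ have norm $\leq(\sigma/p)^{m_\beta}$, and the others have norm $\leq\sigma^{pm_\beta}$.
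\end{proof}

By Lemma \ref{action} and Remark \ref{univ}, $S_+$ acts on $\cB$ by ring endomorphisms. The action preserves $\cA$, $\cR$ and the $J_m$, and so extends to $\hB$. Put $y_\beta=\log(1+b_\beta)\in\cB$ and $\by^\bk=\prod y_\beta^{k_\beta}$. Since $\by^\bk\equiv\bb^\bk$ modulo $J_{|\bk|+1}$, we have
\begin{equation}\label{diag}
\hJ_m=\prod_{|\bk|\geq m}\cR\,\by^\bk,\qquad\varphi_t(g\by^\bk)=\mu_\bk(t)\varphi_t(g)\by^\bk\quad(g\in\cR),\qquad\mu_\bk(s)=p^{|\bk|}.
\end{equation}

\begin{rem}
For $\ell=\ell_\alpha$ and $N_0$ uniform, $\cA$ and $\cB$ are the rings of \cite{Z}. They consist of the same series by \cite[Remarks 4.12 and 4.13]{Z}. Our weights $m_\beta$ only change $r$, and it does not matter on which side $X^n$ is written, as $\|\bb^\bk X^n-X^n\bb^\bk\|\leq(\sigma/\rho)\|X^n\bb^\bk\|$. In \cite{Z} the product is pulled back along the substitutions $\varphi_t$ into microlocalised distribution algebras. These maps are multiplicative for our product by Remark \ref{univ}, so the products agree. In both constructions $T_+$ acts by substitution.
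\end{rem}

\section{Equivalence of categories}\label{equiv}

For a ring $R$ with an action of $S_+$, let $\fM(R,S_+)$ be the category of finitely generated left $R$-modules $M$ with a semilinear action of $S_+$ such that $1\otimes\varphi\colon\varphi^*M=R\otimes_{R,\varphi}M\to M$ is bijective. If $p$ is invertible in $R$ we require in addition that $M$ be projective. All the maps $1\otimes\varphi_t$ are then bijective (cf.\ \cite[Lemma 3.5]{Z}). Indeed, write $s^k=tt'$ with $t'\in S_+$, so that $1\otimes\varphi^k=(1\otimes\varphi_t)\circ\varphi_t^*(1\otimes\varphi_{t'})$. This shows that $1\otimes\varphi_t$ is onto for every $t$. Hence the right factor is onto, and the left factor is injective.

The objects over $\cA$ and $\Od$ are called \'etale. An object over $\cB$ (resp.\ $\cR$) is \emph{\'etale} if it is isomorphic to the base change of a free object of $\fM(\cA,S_+)$ (resp.\ $\fM(\Od,S_+)$). The full subcategories of these are denoted by $\fM^0$. We have functors
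\[
\DD(M)=M/IM,\qquad\MM(D)=\cA\otimes_{\Od}D
\]
between $\fM(\cA,S_+)$ and $\fM(\Od,S_+)$. The functors $M\mapsto M/J_1M$ and $D\mapsto\cB\otimes_\cR D$ get the same names. In both cases $\DD\circ\MM\cong\id$.

\begin{df}
An element $t\in S$ is \emph{contracting} if $|\alpha(t)|=1$ and $|\beta(t)|<1$ for all $\beta\in\Psi$.
\end{df}

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}[$(i)$]
\item $S$ contains a contracting element.
\item $\DD$ and $\MM$ are quasi-inverse equivalences between $\fM(\cA,S_+)$ and $\fM(\Od,S_+)$.
\item $\DD$ and $\MM$ are quasi-inverse equivalences between $\fM^0(\cB,S_+)$ and $\fM^0(\cR,S_+)$.
\end{enumerate}
If $(i)$ fails, then in both settings a free object of rank two lies outside the essential image of $\MM$.
\end{thm}

The proof takes up the next two subsections.

\subsection{Descent along a contracting element}

\begin{lem}\label{separated}
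Let $t\in S_+$ satisfy $|\beta(t)|<1$ for all $\beta\in\Psi$. Given $e$ and $m$, we have $\varphi_t^n(I)\subseteq\varpi^e\cA+I_m$ for all large $n$. Consequently $\bigcap_n\cA\varphi_t^n(I)\MM(D)=0$ for every finitely generated $\Od$-module $D$.
\end{lem}
\begin{proof}
We have $I=I_m+\sum_{0<|\bk|<m}\Od\bb^\bk$, and each coefficient of $\varphi_t^n(b_\beta)$ tends to $0$. This gives the first claim. The module $\MM(D)$ is a finite direct sum of copies of $\cA$ and of quotients $\cA/\varpi^e\cA$. Comparing coefficients we see that $\bigcap_m(\varpi^e\cA+I_m)=\varpi^e\cA$ and $\bigcap_e\varpi^e\cA=0$. The second claim follows.
\end{proof}

In the rest of this subsection $t$ is contracting. Replacing it by a power, we assume \eqref{strong}.

\begin{lem}\label{contract}
Let $P$ and $Q$ be square matrices over $\cA$, and put $\mathcal{L}(Z)=Q\varphi_t(Z)P$ for matrices $Z$ of the matching size. Then $1-\mathcal{L}$ is bijective on the matrices over $J_1$, and also on those over $I$.
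\end{lem}
\begin{proof}
Given $Z$ over $J_1$, choose $\rho_0$ and $r$ so that $P$, $Q$ and $Z$ have entries in $\cB^{\rho_0,r}$. By \eqref{convex} we may increase $\rho_0$ until $\|P\|_{\rho,\rho^r}$ and $\|Q\|_{\rho,\rho^r}$ are at most $p^{1/3}$ for all $\rho\geq\rho_0$. Fix such a $\rho$ and put $\sigma=\rho^r$. We have
\[
\mathcal{L}^n(Z)=Q\varphi_t(Q)\cdots\varphi_t^{n-1}(Q)\,\varphi_t^n(Z)\,\varphi_t^{n-1}(P)\cdots\varphi_t(P)P .
\]
Lemma \ref{action} with $q=1$, followed by \eqref{shrink}, gives
\[
\|\mathcal{L}^n(Z)\|_{\rho,\sigma}\leq p^{2n/3}\|Z\|_{\rho,\kappa^n(\sigma)}\leq p^{2n/3}\sigma^{-1}\kappa^n(\sigma)\|Z\|_{\rho,\sigma}.
\]
The iterates $\kappa^n(\sigma)$ tend to $0$, and $\kappa$ is division by $p$ near $0$. So $\kappa^n(\sigma)=O(p^{-n})$ and $\mathcal{L}^n(Z)\to0$ in $\cB^{\rho_0,r}$. Hence $\sum\mathcal{L}^n$ is inverse to $1-\mathcal{L}$. It preserves integrality of the coefficients.
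\end{proof}

\begin{proof}[Proof that $(i)$ implies $(ii)$ and $(iii)$]
Let $M$ be an object of $\fM(\cA,S_+)$ and put $D=\DD(M)$.

\emph{Step 1.} We find generators on which $\varphi_t$ has a matrix over $\Od$. Let $e$ be a column of $d$ generators of $M$ that lifts a basis modulo the maximal ideal of $\cA$ (Lemma \ref{local}). Write $\varphi_t(e)=Pe$. The entries of $\varphi_t(e)$ generate $M$, so $P$ is invertible modulo the maximal ideal, hence invertible. Put $P_0=\ell(P)\in\GL_d(\Od)$. By Lemma \ref{contract} there is a matrix $Z$ over $I$ with
\[
Z-P_0^{-1}\varphi_t(Z)P=P_0^{-1}P-1 .
\]
Then $W=1+Z$ is invertible and $\varphi_t(W)P=P_0W$. Replacing $e$ by $We$, we get $\varphi_t(e)=P_0e$.

\emph{Step 2.} We show that the relations descend too. Let $\varphi_t$ act on $\cA^d$ with matrix $P_0$, and let $L$ be the kernel of the equivariant surjection $\cA^d\to M$ given by $e$. By right exactness of the tensor product, $1\otimes\varphi_t\colon\varphi_t^*M\to M$ is identified with the projection $\cA^d/\cA\varphi_t(L)\to\cA^d/L$. Hence $L=\cA\varphi_t(L)$, and so $L=\cA\varphi_t^n(L)$ for all $n$.

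Put $L_0=\ell(L)\subseteq(\Od)^d$, so that $\MM(D)=\cA^d/\cA L_0$ compatibly with $\varphi_t$. The image of $L$ in $\MM(D)$ lies in $I\MM(D)$, hence in $\cA\varphi_t^n(I)\MM(D)$ for all $n$. By Lemma \ref{separated} we obtain $L\subseteq\cA L_0=L_0\oplus IL_0$. Since $\ell(L)=L_0$, it follows that $\cA L_0=L+I\cA L_0$. The module $L_0$ is finitely generated, so Nakayama's lemma gives $L=\cA L_0$. We have thus found a $\varphi_t$-equivariant isomorphism $\Theta\colon M\to\MM(D)$ that reduces to the identity of $D$.

\emph{Step 3.} Let $t'\in S_+$ and let $D'$ be in $\fM(\Od,S_+)$. Suppose that $f\colon M\to\MM(D')$ is $\varphi_{t'}$-semilinear, commutes with $\varphi_t$, and has image in $I\MM(D')$. Then
\[
f(M)=f(\cA\varphi_t^n(M))\subseteq\cA\varphi_t^n(I)\MM(D')\quad\text{for all }n,
\]
so $f=0$. Taking $f=\Theta\varphi_{t'}-\varphi_{t'}\Theta$ shows that $\Theta$ is $S_+$-equivariant. Thus $\MM$ is essentially surjective. Taking $t'=1$ then shows that $\DD$ is faithful. Together with $\DD\circ\MM\cong\id$ this proves $(ii)$.

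\emph{Step 4.} By $(ii)$, every \'etale object over $\cB$ comes from an \'etale object over $\cR$. A morphism of \'etale objects over $\cB$ that is killed by $\DD$ has, in integral bases, a matrix $Z$ over $J_1$ with $Z=P^{-1}\varphi_t(Z)P'$, where $P$ and $P'$ are invertible over $\cA$. By Lemma \ref{contract} we have $Z=0$. So $\DD$ is faithful, and $(iii)$ follows.
\end{proof}

\subsection{Modules that do not descend}

Fix an integer $h\geq1$. Let $\eta$ be the character of $\Qp^\times$ with $\eta(p)=p^h$ and $\eta(a)=a$ for $a\in\Zp^\times$. Put
\[
f=\sum_{n\geq0}\frac{p^{nh}}{\varphi^n(X)}=\sum_{i\geq1}a_iX^{-i}\in\Oe .
\]

\begin{lem}\label{seriesf}
\begin{enumerate}[$a)$]
\item There is a constant $C$ with $|a_i|\leq Ci^{-h}$ for all $i$.
\item For all $t\in S_+$ the element $g_t=\eta(\alpha(t))\varphi_t(f)-f$ lies in $\Od$, and $g_s=-X^{-1}$.
\item The equation $g-p^h\varphi(g)=X^{-1}$ has no solution $g\in\cR$.
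\end{enumerate}
\end{lem}
\begin{proof}
$a)$ We have $\varphi^n(X)^{-1}=X^{-p^n}\prod_\zeta(1-(\zeta-1)/X)^{-1}$, where $\zeta^{p^n}=1$ and so $|\zeta-1|\leq p^{-1/p^n}$. The coefficient of $X^{-i}$ in this series has absolute value at most $p^{1-i/p^n}$. Hence $i^h|a_i|\leq\sup_{x>0}x^hp^{1-x}<\infty$.

$b)$ The element $g_t$ depends only on $a=\alpha(t)$, and it equals $-X^{-1}$ for $a=p$. If $a$ is a unit, then $a/((1+X)^a-1)-1/X$ lies in $\Zp\bs X\js$, and hence so does $g_t$. The general case follows from the cocycle relation.

$c)$ The operator $\varphi$ respects the splitting of a Laurent series into its nonnegative and negative parts. The negative part of a solution would therefore be a solution in $\cE^\dagger$. It would equal $f$, since $1-p^h\varphi$ is injective on $\cE$. So the $|a_i|$ would decay geometrically. By Amice's theorem \cite{Am}, a Mahler series with geometrically decaying coefficients is locally analytic; thus $F(x)=\sum a_i\binom{x-1}{i-1}$ would be locally analytic on $\Zp$.

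Now expand in $z=(1+X)^{-1}$, using $K\bs X^{-1}\js=K\bs z\js$. We have $X^{-i}=\sum_{k\geq1}\binom{k-1}{i-1}z^k$ and $\varphi^n(X)^{-1}=\sum_{k\geq1}z^{kp^n}$. This gives $F(k)=\sum_{n=0}^{\val_p(k)}p^{nh}$ for all integers $k\geq1$. By continuity $F$ is constant on each set $p^n\Zp^\times$, and the constants are distinct. So $F$ is not analytic near $0$, a contradiction.
\end{proof}

The decay in $a)$ will compensate for the growth of the coefficients of $\by^\bk$.

\begin{pro}\label{example}
Let $S$ be arbitrary, $0\neq\bk\in\mathbb{N}^\Psi$ and $h=|\bk|$. Put $\delta(t)=\eta(\alpha(t))/\mu_\bk(t)$. There are elements $c_t\in I[1/p]$ for $t\in S_+$, lying in $I$ whenever $|\delta(t)|=1$, such that
\[
\varphi_t(e_1)=\delta(t)e_1,\qquad\varphi_t(e_2)=e_2+c_te_1
\]
defines an object $M_\bk=\cB e_1\oplus\cB e_2$ of $\fM(\cB,S_+)$ that is not of the form $\MM(D)$, even as a $\varphi$-module.
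\end{pro}
\begin{proof}
\emph{Step 1.} Write $\by^\bk=\sum d_\bj\bb^\bj$. From the logarithmic series we get $|d_\bj|\leq\prod j_\beta^{k_\beta}\leq|\bj|^h$. In the space $\prod_\bj\cE\bb^\bj$, on which $S_+$ acts by substitution, write $f\by^\bk=u+v$ with
\[
u=\sum_{i>|\bj|}a_id_\bj X^{-i}\bb^\bj,\qquad v=\sum_{i\leq|\bj|}a_id_\bj X^{-i}\bb^\bj .
\]
By Lemma \ref{seriesf} $a)$ the coefficients of $u$ are bounded. Choose $e$ so that those of $p^eu$ are integral. A term of $v$ has $(\rho,\rho^2)$-norm at most $|\bj|^h\rho^{|\bj|}$, so $v$ lies in $\cB$, and in fact in $J_h$. Put
\begin{equation}\label{cocycle}
c_t=p^e\bigl(\delta(t)\varphi_t(u)-u\bigr)=p^e\bigl(g_t\by^\bk+v-\delta(t)\varphi_t(v)\bigr).
\end{equation}
The second expression shows that $c_t\in J_h$. (The series $v$ lies in $\prod\cE^\dagger\bb^\bj$, where the substitutions over $\cE$ and over $\cR$ agree.) The first shows that the coefficients of $c_t$ are bounded, and integral if $|\delta(t)|=1$. It also gives $c_{tt'}=c_t+\delta(t)\varphi_t(c_{t'})$. So $M_\bk$ is well defined.

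\emph{Step 2.} The class of $e_2$ in $\DD(M_\bk)$ is fixed by $\varphi$. If $M_\bk\cong\MM(D)$ as $\varphi$-modules, this class lifts to a fixed vector $xe_1+x'e_2$ with $x'\in1+J_1$. As $\delta(s)=1$, we get
\[
x-\varphi(x)=\varphi(x')c_s\equiv c_s\pmod{J_{h+1}} .
\]
By \eqref{cocycle} the element $w=v-p^{-e}x$ of $\cB$ satisfies $w-\varphi(w)\equiv X^{-1}\by^\bk$ modulo $J_{h+1}$. By \eqref{diag} the coefficient $g\in\cR$ of $\by^\bk$ in $w$ solves $g-p^h\varphi(g)=X^{-1}$. This contradicts Lemma \ref{seriesf} $c)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that $(i)$ fails. Put $S^0=\{t\in S:|\alpha(t)|=1\}$, so that $S=S^0s^{\mathbb{Z}}$. The vectors $(\val_p\beta(t))_{\beta\in\Psi}$ with $t\in S^0$ form a subgroup of $\mathbb{Z}^\Psi$. Its rational span contains no vector with all coordinates positive. By Gordan's theorem of the alternative, this span is orthogonal to some $0\neq\bk\in\mathbb{N}^\Psi$. Then $|\mu_\bk|=1$ on $S^0$, so $|\delta|=1$ on $S$. Therefore $\cA e_1\oplus\cA e_2$ is an object of $\fM(\cA,S_+)$, and $M_\bk$ is \'etale. By Proposition \ref{example} neither is in the essential image of $\MM$.
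\end{proof}

\subsection{Relation with the completed skew group rings}

If $\ell=\ell_\alpha$, then $T$ contains a contracting element. Indeed, the simple roots are linearly independent, so there is a $t$ with $\alpha(t)=1$ and $|\beta(t)|<1$ for the other simple roots, and each $\beta\in\Psi$ involves one of those. If $\ell\neq\ell_\alpha$, then $T^\ell$ contains no contracting element. If $\Psi\neq\emptyset$, neither do $s^{\mathbb{Z}}$ and $s^{\mathbb{Z}}\Gamma$. So the equivalence fails for $\varphi$-modules and for $(\varphi,\Gamma)$-modules as soon as $|\Delta|\geq2$.

In the setting of \cite[\S4]{Z} there are equivariant ring homomorphisms $j_{int}\colon\cA\to\Od\bs N_1,\ell\js$ and $j\colon\cB\to\cR\bs N_1,\ell\js$, compatible with the reductions to $\Od$ and $\cR$ \cite[\S4.4]{Z}.

\begin{cor}\label{question}
Let $\ell=\ell_\alpha$ and let $N_0$ be uniform. Base change along $j_{int}$, and base change along $j$, are equivalences on the categories of free \'etale $T_+$-modules.
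\end{cor}
\begin{proof}
By \cite[Prop.\ 3.7]{Z}, reduction along $R\bs N_1,\ell\js\to R$ is an equivalence on free $T_+$-modules for $R=\Od$ and for $R=\cR$. In particular it matches the \'etale objects when $R=\cR$. Its composite with the base change is $\DD$, which is an equivalence by Theorem \ref{main}.
\end{proof}

\begin{rem}
By \cite{F,CC}, the free objects $M$ of $\fM(\cA,T_+)$ with $\Gamma$ acting continuously on $\DD(M)$ thus correspond to continuous representations of $\mathrm{Gal}(\overline{\mathbb{Q}}_p/\Qp)$ on finite free $o$-modules, equipped with a commuting linear action of $\Ker(\alpha)$.
\end{rem}

\begin{rem}\label{weak}
Over $\cB$ it is not enough that $\varphi$ alone has an integral model. For $S=T$ the module $M_\bk$ has a matrix of $\varphi$ in $\GL_2(\cA)$, and it does not descend. Nor is $\DD$ faithful on all of $\fM(\cB,T_+)$ if $\Psi\neq\emptyset$: when $\varphi_t(e)=\beta(t)e$, the map $e\mapsto y_\beta$ is a nonzero morphism $\cB e\to\cB$ killed by $\DD$.
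\end{rem}

\section{The case of arbitrary slopes}\label{slopes}

We use three standard facts on the Robba ring. It is a B\'ezout domain \cite{La}, so finitely generated projective modules are free. Its $\varphi$-invariants are $K$. Finally, let $g\in\cR$ and $\rho>p^{-1/(p-1)}$. Then $\varphi(g)$ converges on $\rho\leq|X|<1$ if and only if $g$ converges on $\rho^p\leq|X|<1$, and in that case $|\varphi(g)|_\rho=|g|_{\rho^p}$. (The first annulus is a finite Galois covering of the second.)

\subsection{Convergence of formal morphisms}

In this subsection $S$ is arbitrary.

\begin{thm}\label{formal}
The base change functor $\fM(\cB,S_+)\to\fM(\hB,S_+)$ is fully faithful.
\end{thm}
\begin{proof}
Write two objects over $\cB$ as direct summands of free modules, and represent linear maps by matrices, extending them by zero on the complements. Let $W$ be the matrix of a morphism over $\hB$. As $\cB\subset\hB$, it suffices to show that $W$ has entries in $\cB$. Since the maps $1\otimes\varphi$ are isomorphisms, there are matrices $Q_1,\dots,Q_4$ over $\cB$ with
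\begin{equation}\label{twoeq}
W=Q_1\varphi(W)Q_2,\qquad\varphi(W)=Q_3WQ_4 .
\end{equation}
Choose $\rho_0>p^{-1/(p-1)}$ and $r$ so that the $Q_i$ have entries in $\cB^{\rho_0,r}$, and put $\rho_n=\rho_0^{1/p^n}$. Write $W=\sum W_\bk\by^\bk$ with matrices $W_\bk$ over $\cR$.

\emph{Step 1.} Every $W_\bk$ converges on $\rho_0\leq|X|<1$. To see this, fix $m$. The finitely many $W_\bk$ with $|\bk|<m$ converge on $\rho\leq|X|<1$ for some $\rho\geq\rho_0$. This means that $W$ is congruent modulo $\hJ_m$ to a matrix over $\cB^{\rho,r}$. By \eqref{twoeq} so is $\varphi(W)=\sum p^{|\bk|}\varphi(W_\bk)\by^\bk$. Hence these $W_\bk$ converge on $\rho^p\leq|X|<1$. Repeating the argument proves the claim.

\emph{Step 2.} We bound the $W_\bk$ on $\rho_0\leq|X|\leq\rho_1$. For $\sigma<p^{-1/(p-1)}$ we have $\|y_\beta-b_\beta\|<\|b_\beta\|$ in $\mathcal{D}_\sigma$. So the norm and the convergence condition of $\cB_{\rho,\sigma}$ have the same form in the coordinates $\by$ as in the coordinates $\bb$. In particular
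\[
\nu_m(\rho,\sigma)=\max_{|\bk|<m}|W_\bk|_\rho\,\sigma^{|\bk|}
\]
is the quotient norm of $W$ modulo the ideal of terms of weight $\geq m$. This quotient norm is submultiplicative, and its value on $\varphi(W)$ is $\nu_m(\rho^p,\sigma/p)$.

Fix $\sigma$ with $p\sigma<\min(\rho_0^r,p^{-1/(p-1)})$. Apply the first equation of \eqref{twoeq} at $(\rho_2,p\sigma)$ and the second at $(\rho_1,\sigma)$. We obtain a constant $C$, independent of $m$, with
\begin{equation}\label{bounds}
\nu_m(\rho_2,p\sigma)\leq C\nu_m(\rho_1,\sigma),\qquad\nu_m(\rho_0,\sigma/p)\leq C\nu_m(\rho_1,\sigma).
\end{equation}
The function $\log\nu_m$ is convex in $(\log\rho,\log\sigma)$, being a supremum of affine functions. The geometric mean of the points $(\rho_2,p\sigma)$ and $(\rho_0,\sigma/p)$, with weights $p/(p+1)$ and $1/(p+1)$, is $(\rho_1,p^\varepsilon\sigma)$, where $\varepsilon=(p-1)/(p+1)>0$. Hence
\[
\nu_m(\rho_1,p^\varepsilon\sigma)\leq C\nu_m(\rho_1,\sigma).
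\]
So if $\nu_m(\rho_1,\sigma)$ is nonzero and is attained at $\bk$, then $p^{\varepsilon|\bk|}\leq C$. Only finitely many $\bk$ satisfy this, and therefore $\nu_m(\rho_1,\sigma)$ is bounded as $m\to\infty$. By \eqref{bounds} so is $\nu_m(\rho_0,\sigma/p)$. Putting $\sigma_0=\sigma/p^2$, we conclude that $W$ has entries in $\cB_{\rho,\sigma_0}$ for all $\rho\in[\rho_0,\rho_1]$.

\emph{Step 3.} Put $\sigma_{n+1}=\min(p\sigma_n,\sigma_n^{1/p})$. Then $\kappa(\sigma_{n+1})=\sigma_n$ and $\sigma_n\leq\rho_n^r$. In particular the $Q_i$ have entries in $\cB_{\rho,\sigma_n}$ for $\rho\geq\rho_n$. The element $s$ satisfies \eqref{strong}. So Lemma \ref{action} and the first equation of \eqref{twoeq} show, by induction on $n$, that $W$ has entries in $\cB_{\rho,\sigma_n}$ for all $\rho\in[\rho_n,\rho_{n+1}]$. For large $n$ we have $\sigma_{n+1}=\sigma_n^{1/p}$. Hence there is an $r'$ with $\rho_{n+1}^{r'}\leq\sigma_n$ for all $n$, and $W$ has entries in $\cB^{\rho_0,r'}$.
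\end{proof}

In Proposition \ref{example} descent was obstructed modulo $J_{h+1}$. It turns out that an obstruction always appears at some finite order.

\begin{cor}\label{criterion}
A free object $M$ of $\fM(\cA,S_+)$ lies in the essential image of $\MM$ if and only if, for every $m\geq1$, the map $M/I_mM\to\DD(M)$ has an $\Od$-linear section that commutes with $\varphi$.
\end{cor}
\begin{proof}
The condition is clearly necessary. Conversely, put $D=\DD(M)$. A semilinear map $D\to IM/I_mM$ commuting with $\varphi$ has image in $\varpi^e(M/I_mM)$ for every $e$, by Lemma \ref{separated} and the equality $D=\Od\varphi^n(D)$. So it is zero. The sections are therefore unique, compatible and $S_+$-equivariant. They define a morphism $\hB\otimes_{\Od}D\to\hB\otimes_\cA M$. With respect to a basis of $M$ and its image in $D$, the matrix of this morphism has integral coefficients and is congruent to $1$ modulo $\hJ_1$. By Theorem \ref{formal} it has entries in $\cA$, and by Lemma \ref{local} it is invertible.
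\end{proof}

\subsection{Modules over the skew enveloping algebra}

From now on we assume that $S$ contains $\Gamma$ and a contracting element. This covers $S=T$ with $\ell=\ell_\alpha$. Multiplying by an element of $\Gamma$ and passing to a power, we fix $t\in S_+$ with $\alpha(t)=1$ that satisfies \eqref{strong}. Then $\varphi_t$ is the identity on $\cR$, and $0<|\mu_\bk(t)|\leq p^{-|\bk|}$.

For a $K$-vector space $V$ with an action of $\varphi_t$, let $V^{\fin}$ consist of the vectors killed by a nonzero polynomial in $\varphi_t$ over $K$. Let $V_c$ consist of those for which all roots of the polynomial can be taken to have absolute value $c$. As $K$ is complete, $V^{\fin}=\bigoplus_cV_c$. By \eqref{diag},
\[
\cU:=\bigoplus_\bk\cR\,\by^\bk=\cB^{\fin}=\hB^{\fin}.
\]
A product of finite vectors is finite, so $\cU$ is a subring of $\cB$. It is stable under $S_+$. Let $\fM^{\fin}(\cU,S_+)$ be the full subcategory of objects $E$ of $\fM(\cU,S_+)$ with $E=E^{\fin}$.

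\begin{rem}
The $y_\beta$ span the Lie algebra $\mathfrak{n}_1=K\otimes_{\Qp}\mathrm{Lie}\,N_1$ inside the distribution algebra of $N_1$. So $\cU=\cR\otimes_KU(\mathfrak{n}_1)$ by the Poincar\'e--Birkhoff--Witt theorem. With $\partial=(1+X)\frac{d}{dX}$, the commutation rule is the finite sum
\[
y\,g=\sum_{i\geq0}\frac{\partial^i(g)}{i!}\,(-\mathrm{ad}\log n_\alpha)^i(y)\qquad(y\in\mathfrak{n}_1,\ g\in\cR).
\]
Indeed, this holds for $g=1+X$, and it is preserved under linear combinations, products, inverses and limits in $g$.
\end{rem}

\begin{thm}\label{class}
The base change functors
\[
\fM^{\fin}(\cU,S_+)\longrightarrow\fM(\cB,S_+)\longrightarrow\fM(\hB,S_+)
\]
are equivalences of categories. A quasi-inverse of the first is $M\mapsto M^{\fin}$. All objects of the three categories are free.
\end{thm}
\begin{proof}
Let $V$ be an object of $\fM(\hB,S_+)$ and put $D=V/\hJ_1V$.

\emph{Step 1.} On the free $\cR$-module $D$ the map $\varphi_t$ is a linear automorphism commuting with $\varphi$. Its characteristic polynomial $\chi$ is therefore fixed by $\varphi$. So $\chi$ has coefficients in $K$, and $\chi(0)\neq0$. The space $\hJ_mV/\hJ_{m+1}V$ is spanned by the elements $g\by^\bk x$ with $g\in\cR$, $|\bk|=m$ and $x\in D$. By \eqref{diag} it is killed by a polynomial in $\varphi_t$ whose roots are of the form
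\begin{equation}\label{roots}
\mu_\bk(t)\lambda\qquad\text{with }|\bk|=m\text{ and }\chi(\lambda)=0 .
\end{equation}
These roots tend to $0$ as $m\to\infty$. Hence $V/\hJ_mV$ is the direct sum of finitely many parts $(V/\hJ_mV)_c$ with $c>0$, and for fixed $c$ this part is independent of $m$ once $m$ is large. Passing to the limit we obtain $V=\prod_{c>0}V_c$, and each map $V_c\to D_c$ is surjective.

\emph{Step 2.} Each $D_c$ is a direct summand of $D$, hence free over $\cR$. Choose bases of the $D_c$, and lift them in any way to elements $e_i\in V_{c_i}$. Since $V$ is projective and $\hJ_1$ lies in the Jacobson radical of $\hB$, the $e_i$ form a basis of $V$. Thus $V=\prod_{\bk,i}\cR\by^\bk e_i$. The factor indexed by $(\bk,i)$ lies in $V_c$ for $c=|\mu_\bk(t)|c_i$, and each value $c$ occurs only finitely often. It follows that
\begin{equation}\label{basis}
V_c=\bigoplus_{|\mu_\bk(t)|c_i=c}\cR\by^\bk e_i,\qquad V^{\fin}=\bigoplus_i\cU e_i,\qquad V=\hB\otimes_\cU V^{\fin}.
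\end{equation}
The $V_c$ are stable under $S_+$. The elements $\varphi(e_i)\in V_{c_i}$ again lift bases of the $D_c$, so they too form a $\cU$-basis of $V^{\fin}$. Hence $V^{\fin}$ is an object of $\fM^{\fin}(\cU,S_+)$.

\emph{Step 3.} Conversely, let $E$ be in $\fM^{\fin}(\cU,S_+)$ and put $V=\hB\otimes_\cU E$. As $E$ is projective, it embeds in $V^{\fin}$. The map $E\to D$ is onto, hence so is each $E_c\to D_c$. We may therefore choose the $e_i$ in $E$, and \eqref{basis} gives $E=V^{\fin}$. So the composite of the two functors is an equivalence. The second functor is fully faithful by Theorem \ref{formal}, so both are equivalences. Finally, for $M=\cB\otimes_\cU E$ we have $E\subseteq M^{\fin}\subseteq V^{\fin}=E$.
\end{proof}

\begin{cor}\label{structure}
Let $M$ be an object of $\fM(\cB,S_+)$. Put $D=\DD(M)$, and let $\chi$ be the characteristic polynomial of $\varphi_t$ on $D$.
\begin{enumerate}[$a)$]
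\item $M$ has a canonical finite filtration by subobjects, with graded pieces $\MM(D_c)$.
\item If no quotient of two roots of $\chi$ is of the form $\mu_\bk(t)$ with $\bk\neq0$, then $M\cong\MM(D)$. In particular, every object of rank one descends to $\cR$.
\item $M$ is \'etale if and only if $D$ is. It is a successive extension of objects of rank one if and only if $D$ is.
\item For $D_1,D_2$ in $\fM(\cR,S_+)$ we have
\[
\Hom_{\cB,S_+}(\MM(D_1),\MM(D_2))=\Hom_{\cR,S_+}(D_1,\cU\otimes_\cR D_2).
\]
\end{enumerate}
\end{cor}
\begin{proof}
Put $E=M^{\fin}$, and choose $e_i$ as in the previous proof.

$a)$ By \eqref{basis}, the submodule generated by the $E_{c'}$ with $c'\geq c$ is $\bigoplus_{c_i\geq c}\cU e_i$. These submodules form an $S_+$-stable filtration. The graded piece with index $c$ is free on the $e_i$ with $c_i=c$. Its $c$-part $\bigoplus_{c_i=c}\cR e_i$ is stable under $S_+$ and isomorphic to $D_c$. So the piece is $\cU\otimes_\cR D_c$. Now tensor with $\cB$.

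$b)$ The eigenvalues of $\varphi_t$ on the kernel of $E\to D$ are among the numbers \eqref{roots} with $m\geq1$. By assumption none of them is a root of $\chi$, so $\chi(\varphi_t)$ is bijective on this kernel. Hence the $S_+$-stable $\cR$-module $\Ker(\chi(\varphi_t))\subseteq E$ maps isomorphically onto $D$. Choosing the $e_i$ in it gives $E=\cU\otimes_\cR D$.

$c)$ Both properties pass from $M$ to $D$. If $D$ is \'etale, then $\chi$ has coefficients in $K\cap\Od=o$ and its constant term is a unit. So its roots are units, and $b)$ applies. The functor $D\mapsto D_c$ is exact, and it sends an object of rank one to itself or to zero. So if $D$ is a successive extension of such objects, then each $D_c$ is too, and $a)$ applies.

$d)$ This follows from Theorem \ref{class} by adjunction, since $\cU\otimes_\cR D_i$ lies in $\fM^{\fin}(\cU,S_+)$.
\end{proof}

The extensions in $a)$ need not split, as the modules $M_\bk$ in Remark \ref{weak} show. For them the roots of $\chi$ are $1$ and $\mu_\bk(t)^{-1}$. So each of the quotients excluded in $b)$ occurs for a module that does not descend.

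\end{document}
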